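\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title{Where the Helly property stops: the diameter problem\\ on $k$-Helly and near-unanimity graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{ovconj}{Orthogonal Vectors (OV) Conjecture}

\begin{document}

\maketitle

\begin{abstract}
A graph is $k$-Helly if every $k$-wise intersecting family of its balls has a common vertex. For every fixed $k$, the radius of these graphs can be computed in truly subquadratic time. So can the diameter, both for $k=2$ and for the absolute retracts of bipartite graphs, which are $4$-Helly. We show that a bounded Helly number is nevertheless not enough for the diameter problem. First, under the Orthogonal Vectors Conjecture, no ${\cal O}(n^{2-\epsilon})$-time algorithm computes the diameter of $n$-vertex $4$-Helly graphs, even if they are dismantlable and have maximum degree at most $19$. Then, we reduce $4$-clique detection to the diameter problem on $3$-Helly graphs. Under the usual hypothesis on that problem, this makes $k=2$ the exact limit for combinatorial algorithms. Finally, we consider the graphs with a near-unanimity function, which form another hierarchy starting at the Helly graphs. For those of degeneracy $\kappa$, we compute all the eccentricities in $2^{{\cal O}(\kappa)}n^{3/2}\log n$ time, whatever the arity of the function.
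\end{abstract}

\section{Introduction}\label{sec:intro}

The diameter of an $n$-vertex $m$-edge graph can be computed in ${\cal O}(nm)$ time, with one breadth-first search per vertex. A long line of research asks which structural properties allow for a \emph{truly subquadratic} algorithm, that is, one running in ${\cal O}(m^{2-\epsilon})$ time for some $\epsilon>0$. There is probably none for general graphs~\cite{RoV13}, split graphs~\cite{BCH16} or graphs of bounded degree~\cite{EvD16}. These lower bounds were first stated under the Strong Exponential-Time Hypothesis, whose refutation was announced in 2026 (see~\cite{Ope26} and the account in~\cite{Fis26}). However, the reductions only need the following conjecture~\cite{GIKW19}, which to our knowledge is still open.

\begin{ovconj}
For no $\epsilon>0$ can one decide in $N^{2-\epsilon}D^{{\cal O}(1)}$ time, given two lists $A,B$ of $N$ vectors in $\{0,1\}^D$, whether some $a\in A$ and $b\in B$ are orthogonal.
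\end{ovconj}

Most of the broad tractable classes are defined by a property of their balls. One such property is bounded VC-dimension, for which Chan et al.~\cite{CCG25} gave a general subquadratic algorithm. Another is the Helly property. A family of sets has \emph{Helly number} at most $k$ if each subfamily with an empty intersection contains at most $k$ sets with an empty intersection. A graph is \emph{$k$-Helly} if its balls have Helly number at most $k$, and \emph{Helly} if this holds for $k=2$. Ducoffe and Dragan~\cite{DuD21} computed the diameter of Helly graphs in randomized $\tilde{\cal O}(m\sqrt n)$ time. Dragan, Ducoffe and Guarnera~\cite{DDG21} then computed all their eccentricities in deterministic ${\cal O}(m\sqrt n)$ time.

Two results of Ducoffe suggest that the value $k=2$ might not be essential. The first one is a randomized $\tilde{\cal O}(m\sqrt{kn})$-time algorithm for the \emph{radius} of $k$-Helly graphs~\cite{Duc20}. The second one is a randomized $\tilde{\cal O}(m\sqrt n)$-time algorithm for the diameter of the absolute retracts of bipartite graphs, and of $c$-chromatic graphs for $c\ge3$~\cite{Duc21}. In these absolute retracts, the traces of the balls on each colour class have Helly number at most two (see~\cite{BDS87,Duc21}). Hence, a family of balls with no common vertex contains two balls per colour that already have none. The absolute retracts of bipartite graphs are therefore $4$-Helly, and those of $c$-chromatic graphs are $2c$-Helly. This raises the question of whether the diameter can be computed in truly subquadratic time on all graphs of bounded Helly number. We know of no published answer for any fixed $k\ge3$. The standard reductions do not give one, since the Helly number of the graphs that they produce can grow with the dimension $D$.

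There is a second way to generalize Helly graphs, which comes from the theory of retracts. A \emph{near-unanimity function} of arity $k+1\ge3$ on a graph $G=(V,E)$ is a map $f:V^{k+1}\to V$ such that:
\begin{itemize}
\item if $d(x_i,y_i)\le1$ for every $i$, then $d(f(x_0,\ldots,x_k),f(y_0,\ldots,y_k))\le1$;
\item if all but at most one of $x_0,\ldots,x_k$ are equal to $v$, then $f(x_0,\ldots,x_k)=v$.
\end{itemize}
We call $G$ a \emph{near-unanimity graph} if it has such a function, of any arity. These graphs are closed under retracts and strong products, and they include all chordal graphs. Arity three gives exactly the Helly graphs. For arity $k+1$, the graph is dismantlable and $k$-Helly. We refer to~\cite{BFH08,FHL13,LLZ05} for these facts, and for the links with absolute retracts.

\paragraph{Our results.} We answer the above question in the negative, and we show that the two hierarchies behave differently on sparse graphs.
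\begin{itemize}
\item Our main result is in Sec.~\ref{sec:four}. Under the OV Conjecture, the diameter of $4$-Helly graphs cannot be computed in truly subquadratic time, even for dismantlable graphs of maximum degree at most $19$ (Theorem~\ref{thm:four}). Thus, for every fixed $k\ge4$, the diameter is harder than the radius on $k$-Helly graphs. Moreover, the theorem of~\cite{Duc21} on bipartite graphs fails if the Helly number of the half-balls is raised from two to four (Corollary~\ref{cor:bip}). Our reduction tests the coordinates one after the other, along a time axis. The use of binary trees to bound the degrees is standard~\cite{EvD16}.
\item In Sec.~\ref{sec:three}, we consider $3$-Helly graphs. An ${\cal O}(m^c)$-time algorithm for their diameter would detect $4$-cliques in $N$-vertex graphs in ${\cal O}(N^{2c})$ time (Theorem~\ref{thm:three}). It is commonly conjectured that no combinatorial algorithm, that is, none avoiding fast matrix multiplication and similar algebraic tools, detects $4$-cliques in ${\cal O}(N^{4-\epsilon})$ time~\cite{ABV18,AFS24}. If so, there is a truly subquadratic combinatorial algorithm for $k$-Helly graphs if and only if $k\le2$.
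\item Finally, in Sec.~\ref{sec:nu}, we compute all the eccentricities of a near-unanimity graph of degeneracy $\kappa$ in deterministic $2^{{\cal O}(\kappa)}n^{3/2}\log n$ time (Theorem~\ref{thm:nu}). The algorithm does not need to know the function $f$, nor its arity. By Theorem~\ref{thm:four}, this result cannot be obtained from dismantlability and bounded Helly number alone.
\end{itemize}
One case of the classification is left unresolved. Theorem~\ref{thm:three} does not exclude a truly subquadratic algorithm for $3$-Helly graphs that uses fast matrix multiplication, and we do not know whether one exists.

\paragraph{Notations.} Graphs are finite, simple, unweighted and, unless stated otherwise, connected. We write $d_G(u,v)$ for the distance, and $d_G(u,S)=\min_{v\in S}d_G(u,v)$. The ball of center $v$ and integer radius $r\ge0$ is $N^r_G[v]=\{u\mid d_G(u,v)\le r\}$. We set $N_G[v]=N_G^1[v]$ and $N_G[S]=\bigcup_{v\in S}N_G[v]$. The eccentricity of $v$ is $e_G(v)=\max_u d_G(u,v)$, and $diam(G)=\max_v e_G(v)$. Subscripts are dropped when the graph is clear. A vertex $u$ is dominated by $v\ne u$ if $N[u]\subseteq N[v]$. A graph is \emph{dismantlable} if it can be reduced to one vertex by repeatedly deleting a dominated vertex. Its \emph{degeneracy} is the least $\kappa$ such that, in some ordering, every vertex has at most $\kappa$ later neighbours. Cliques are nonempty, and not necessarily maximal. For a statement $\phi$, we let $[\phi]$ be $1$ if $\phi$ is true and $0$ otherwise.

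\section{$4$-Helly graphs}\label{sec:four}

This section contains the proof of our main result.

\begin{theorem}\label{thm:four}
Given two lists $A,B$ of $N\ge2$ vectors in $\{0,1\}^D$, we can construct in ${\cal O}(ND\log N)$ time an integer $L$ and a dismantlable $4$-Helly graph $G$, of maximum degree at most $19$, such that $diam(G)=L+1$ if some $a\in A$ and $b\in B$ are orthogonal, and $diam(G)=L$ otherwise.

In particular, under the OV Conjecture, for no $\epsilon>0$ can the diameter of such graphs be computed in ${\cal O}(n^{2-\epsilon})$ time.
\end{theorem}

In the usual reduction, the midpoints between two vectors $a$ and $b$ are their common coordinates, and other balls can cut this set in an arbitrary way. In ours, each coordinate gets its own time window. At a given time, a shortest path from $a$ to $b$ is either waiting at $a$, or crossing from $a$ to $b$, or waiting at $b$. We proceed in three steps:
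\begin{enumerate}
\item We define $G$, and we describe the paths that advance at full speed (Sec.~\ref{sec:construction}).
\item We show that a ball is the product of a subtree and an interval, except at its first and last times. We deduce that $G$ is $4$-Helly (Sec.~\ref{sec:balls}).
\item We compute the diameter of $G$ (Sec.~\ref{sec:main}).
\end{enumerate}

\subsection{The construction}\label{sec:construction}

\paragraph{The tree.} By repeating some vectors, we may assume that $N=2^h$ with $h\ge1$. Take two complete binary trees of height $h$, whose leaves are identified with the entries of $A$ and of $B$ respectively. Let $T$ be obtained by adding an edge between their roots. Its vertices are called \emph{nodes}. The tree $T$ has maximum degree three and diameter $q:=2h+1$. The \emph{level} $\ell(x)$ of a node $x$ is its distance to the set $A$. The nodes of level $0$ are those of $A$, the nodes of level $q$ are those of $B$, and the levels of adjacent nodes differ by one.

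\paragraph{The graph.} Let $L:=Dq$. A \emph{time} is an element of $\{0,\frac12,1,\frac32,\ldots,L\}$. The vertices of $G$ are the pairs $(x,t)$ with $x$ a node and $t$ a time such that $0<t<L$, the pairs $(a,0)$ with $a\in A$, and the pairs $(b,L)$ with $b\in B$. There are three types of edges.
\begin{itemize}
\item \emph{Ordinary edges.} Two distinct vertices $(x,s)$ and $(y,t)$ are adjacent if $d_T(x,y)\le1$, $|s-t|\le1$, and $s,t$ are not two consecutive integers.
\item \emph{Waiting edges.} For every leaf $x$ and integer $t$, we join $(x,t-1)$ to $(x,t)$ whenever both are vertices.
\item \emph{Crossing edges.} Let $t=(i-1)q+j$, with $1\le i\le D$ and $1\le j\le q$. Let $xy$ be an edge of $T$ such that $\ell(x)=j-1$ and $\ell(y)=j$. We join $(x,t-1)$ to $(y,t)$, unless $x$ or $y$ is a leaf whose $i^{th}$ coordinate is $0$.
\end{itemize}
An \emph{express path} is a path made of waiting and crossing edges, along which the time increases. If it goes from $(x,s)$ to $(y,t)$, then $s$ and $t$ are integers and its length is $t-s$. Two vertices are \emph{joined by an express path} if there is one from the earlier to the later.

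\begin{lemma}\label{lem:express}
Let $s<t$.
\begin{enumerate}
\item An express path from $(x,s)$ to $(y,t)$ visits exactly the nodes of the $xy$-path of $T$, and the levels strictly increase along the latter path. If it contains $(z,t')$ and $z$ is not a leaf, then $\ell(z)\equiv t'\pmod q$.
\item Let $a\in A$ and $b\in B$, and let $(a,s),(b,t)$ be vertices with integer times. There is one express path from $(a,s)$ to $(b,t)$ for each coordinate $i$ such that $a_i=b_i=1$, $s\le(i-1)q$ and $iq\le t$, and there is no other. This path waits at $a$ until time $(i-1)q$, reaches $b$ at time $iq$, and then waits at $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
A waiting edge keeps the node, and a crossing edge moves to an adjacent node of the next level. So, once repetitions are deleted, the nodes form a path of $T$ with increasing levels. Waiting edges only occur at leaves, and at both ends of a crossing edge the level is congruent to the time. This proves the first item.

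An express path from $(a,s)$ to $(b,t)$ cannot wait at an inner node. Hence, it uses $q$ consecutive crossing edges. The first of them starts at level $0$, and so at a time of the form $(i-1)q$. The first and the last of these $q$ edges both exist if and only if $a_i=b_i=1$. The other ones always exist.
\end{proof}

\subsection{The balls and their Helly number}\label{sec:balls}

The \emph{box} of a ball with center $(x,s)$ and radius $r$ is the set of all vertices $(y,t)$ such that $y\in N_T^r[x]$ and $|t-s|\le r$.

\begin{lemma}\label{lem:box}
Let $u=(x,s)$ and $r\ge1$. The ball $N_G^r[u]$ is contained in its box. A vertex $v=(y,t)$ of the box is outside the ball if and only if $s$ is an integer, $|t-s|=r$, and $u,v$ are not joined by an express path.
\end{lemma}

\begin{proof}
Along any edge, the node moves by a distance of at most one and the time changes by at most one. So the ball is contained in its box. Suppose that $s$ is an integer and $|t-s|=r$. Then every edge of a $uv$-path of length at most $r$ must change the time by one, always in the same direction. Such a path is an express path. Conversely, an express path between $u$ and $v$ has length $r$.

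It remains to prove that $d_G(u,v)\le r$ when $|t-s|<r$, and when $|t-s|=r$ and $s,t$ are not integers. This statement is symmetric in $u$ and $v$, so we assume $s\le t$. We claim that there are times $s=t_0,t_1,\ldots,t_r=t$ such that $t_1,\ldots,t_{r-1}$ are not integers, and such that any two successive terms differ by at most one and are not consecutive integers.

If $s=t$, we let $t_1,\ldots,t_{r-1}$ be equal to a non-integer time at distance at most $\frac12$ from $s$. If $s<t$, we list $s$, the non-integer times strictly between $s$ and $t$, and $t$. The number of steps in this list is the integer
$$t-s+\tfrac12[s\in\mathbb Z]+\tfrac12[t\in\mathbb Z].$$
It is less than $r+1$ if $t-s<r$, and it equals $r$ in the other case. The list contains a non-integer time, which we repeat until there are exactly $r$ steps. This proves the claim.

Now, since $d_T(x,y)\le r$, there are nodes $x=x_0,\ldots,x_r=y$ such that successive ones are equal or adjacent. All the pairs $(x_i,t_i)$ are vertices of $G$, and successive ones are equal or joined by an ordinary edge.
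\end{proof}

The critical case for the Helly property is that of two balls whose boxes meet at a single integer time. We describe their intersection next.

\begin{lemma}\label{lem:slice}
Let $u=(x,s)$ and $v=(y,s')$ be vertices, where $s<t<s'$ are integers, and let $S=N_G^{t-s}[u]\cap N_G^{s'-t}[v]$. Then $|S|\le3$. Moreover, if $|S|=3$, then one vertex of $S$ belongs to every ball of $G$ that contains the other two.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:box}, every vertex of $S$ has time $t$ and lies on an express path from $u$ to $v$. By Lemma~\ref{lem:express}, its node is on the $xy$-path of $T$, and has level $0$, $q$ or $t\bmod q$. This path has at most one node per level. Hence, $|S|\le3$.

Suppose that $|S|=3$. Then $x=a\in A$, $y=b\in B$ and $S=\{(a,t),(z,t),(b,t)\}$, where $z$ is an inner node of the $ab$-path of $T$. Apply Lemma~\ref{lem:express} to an express path from $u$ to $v$ through $(z,t)$. We get a coordinate $i$ such that
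$$a_i=b_i=1\quad\text{and}\quad(i-1)q<t<iq.$$
Let $Q$ be the part of this express path from $(a,(i-1)q)$ to $(b,iq)$. It contains $(z,t)$.

Let $C$ be a ball that contains $(a,t)$ and $(b,t)$. Let $w=(x',t')$ be its center and $r\ge1$ be its radius. The subtree $N_T^r[x']$ contains $a$ and $b$, and so it contains $z$. Thus, $(z,t)$ is in the box of $C$. By Lemma~\ref{lem:box}, we get $(z,t)\in C$ unless $t'$ is an integer and $|t-t'|=r$. Assume that the latter holds. By the same lemma, $w$ is then joined by express paths to both $(a,t)$ and $(b,t)$. There are two cases.
\begin{itemize}
\item\underline{Case $t'<t$.} Since $a$ has level $0$, the express path from $w$ to $(a,t)$ only waits, and $x'=a$. The express path from $w$ to $(b,t)$ has $q$ crossing edges, and so $t'\le t-q<(i-1)q$. Therefore, we obtain an express path from $w$ to $(z,t)$ by waiting at $a$ until time $(i-1)q$ and then following $Q$.
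\item\underline{Case $t'>t$.} Since $b$ has level $q$, we have $x'=b$. The express path from $(a,t)$ to $w$ has $q$ crossing edges, and so $t'\ge t+q>iq$. Therefore, we obtain an express path from $(z,t)$ to $w$ by following $Q$ and then waiting at $b$.
\end{itemize}
In both cases, this express path has length $r$. Hence, $(z,t)\in C$.
\end{proof}

\begin{lemma}\label{lem:helly}
The graph $G$ is $4$-Helly.
\end{lemma}

\begin{proof}
Let ${\cal F}$ be a nonempty family of balls such that any at most four of them have a common vertex. If some member has radius zero, then its center is in all the members. So we assume that all the radii are positive.

The boxes of the members pairwise intersect. By the Helly property for subtrees, some node $z$ belongs to $N_T^r[x]$ for every member $N_G^r[(x,s)]$ of ${\cal F}$. Let $t^-$ be the maximum of $s-r$, and $t^+$ be the minimum of $s+r$, over all these members. Then $t^-\le t^+$. Since the radii are positive, we also have $t^-\le L-1$ and $t^+\ge1$.

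If $[t^-,t^+]$ contains a non-integer time $t$, then by Lemma~\ref{lem:box} the vertex $(z,t)$ is in all the members of ${\cal F}$. Otherwise, the above inequalities force $t^-=t^+=t$ for some integer $t$. Choose a member $C^+$ with $s+r=t$, and a member $C^-$ with $s-r=t$. The times of their centers are integers, smaller and larger than $t$ respectively. So Lemma~\ref{lem:slice} applies to the nonempty set $S=C^+\cap C^-$.

Suppose that every vertex of $S$ is missed by some member of ${\cal F}$. We claim that there are members $C_1,C_2$ such that $S\cap C_1\cap C_2=\emptyset$. This is clear if $|S|\le2$. If $|S|=3$, let $C_1$ miss the special vertex given by Lemma~\ref{lem:slice}. Then $C_1$ misses a second vertex of $S$, and we let $C_2$ miss the third one. This proves the claim. But then $C^+,C^-,C_1,C_2$ have no common vertex, a contradiction.
\end{proof}

\subsection{Main result}\label{sec:main}

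\begin{proof}[Proof of Theorem~\ref{thm:four}]
We take the graph $G$ and the integer $L$ of Sec.~\ref{sec:construction}.

\smallskip\noindent
{\bf Complexity.} There are ${\cal O}(N)$ nodes and $2L+1={\cal O}(D\log N)$ times. The closed neighbourhood of a vertex involves at most four nodes and five times, and so its degree is at most $19$. Each candidate edge can be tested in constant time. Hence, $G$ is constructed in ${\cal O}(ND\log N)$ time.

\smallskip\noindent
{\bf Structure.} The graph is $4$-Helly by Lemma~\ref{lem:helly}. To dismantle it, observe that $N_G[(x,t)]$ contains every vertex whose node is in $N_T[x]$ and whose time is within $\frac12$ of $t$. So each $(b,L)$ is dominated by $(b,L-\frac12)$, and we delete these vertices first. Then, for $t=0,\frac12,\ldots,L-1$ in this order, we delete each vertex $(x,t)$. At that moment, it is dominated by $(x,t+\frac12)$. What remains is a copy of the tree $T$, which is dismantlable.

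\smallskip\noindent
{\bf Correctness.} Since $L\ge q=diam(T)$, the box of every ball of radius at least $L$ is the whole vertex-set. By Lemma~\ref{lem:box}, we get $diam(G)\le L+1$. By the same lemma, the only pairs that can be at distance more than $L$ are those of the form $(a,0),(b,L)$. Such a pair is at distance exactly $L$ if it is joined by an express path, and at distance $L+1$ otherwise. By Lemma~\ref{lem:express}, it is joined by an express path if and only if $a$ and $b$ are not orthogonal.

\smallskip
Finally, an ${\cal O}(n^{2-\epsilon})$-time algorithm for the diameter, with $0<\epsilon\le1$, would solve the OV instance in ${\cal O}((ND\log N)^{2-\epsilon})$ time. This contradicts the OV Conjecture.
\end{proof}

A \emph{half-ball} of a bipartite graph is a nonempty intersection of a ball with one of the two partite sets. The absolute retracts of bipartite graphs are the bipartite graphs whose half-balls have Helly number at most two~\cite{BDS87}. A classical doubling construction~\cite{BFH93} transfers Theorem~\ref{thm:four} to this setting.

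\begin{corollary}\label{cor:bip}
Under the OV Conjecture, the diameter cannot be computed in truly subquadratic time on the bipartite graphs of maximum degree at most $20$ whose half-balls have Helly number at most four.
\end{corollary}

\begin{proof}
Let $G=(V,E)$ be given by Theorem~\ref{thm:four}. Let $G'$ have vertex-set $V\times\{0,1\}$, with an edge between $(u,0)$ and $(v,1)$ whenever $d_G(u,v)\le1$. The distance in $G'$ between $(u,i)$ and $(v,j)$ is the least integer that is at least $d_G(u,v)$ and has the parity of $i+j$. Hence, $diam(G')=diam(G)+1$. Furthermore, every half-ball of $G'$ has the form $C\times\{j\}$ for a ball $C$ of $G$. So the half-balls have Helly number at most four.
\end{proof}

\section{$3$-Helly graphs}\label{sec:three}

For $k=3$, we use a different source of hardness. The graphs of this section have large degrees, but their diameter is at most four.

\begin{theorem}\label{thm:three}
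Given a graph $H$ with $N$ vertices and at least one edge, we can construct in ${\cal O}(N^2)$ time a $3$-Helly graph $G$ such that $diam(G)=4$ if $H$ contains a $4$-clique, and $diam(G)=3$ otherwise.
\end{theorem}

\begin{proof}
{\bf The construction.} Let $X$ and $Y$ be two copies of $V(H)$, and let $c$ be a new vertex. We turn $X\cup\{c\}$ and $Y\cup\{c\}$ into cliques. A vertex of $X$ and a vertex of $Y$ are adjacent unless they are copies of two adjacent vertices of $H$. In particular, the two copies of a vertex are adjacent. For every edge $e$ of $H$, we add a vertex $a_e$ adjacent to the copies in $X$ of the ends of $e$, and a vertex $b_e$ adjacent to their copies in $Y$.

\smallskip\noindent
{\bf Correctness.} Every vertex is within distance two of $c$. So the vertices of $N[c]=X\cup Y\cup\{c\}$ have eccentricity at most three. Since $X$ and $Y$ are cliques, $d(a_e,a_{e'})\le3$ and $d(b_e,b_{e'})\le3$. Finally, $d(a_e,b_{e'})$ equals three if there is an edge between the neighbours of $a_e$ and those of $b_{e'}$, and it equals four otherwise. There is no such edge if and only if each end of $e$ is adjacent in $H$ to each end of $e'$. Equivalently, the ends of $e$ and $e'$ form a $4$-clique.

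\smallskip\noindent
{\bf Helly number.} Let ${\cal F}$ be a family of balls with no common vertex. If one of them has radius zero, then it is disjoint from some other member. So we assume that all the radii are positive. Some member misses $c$, and it must be $N[v]$ for a vertex $v$ of the form $a_e$ or $b_e$. The two neighbours $x,x'$ of $v$ are adjacent. Hence, a ball of positive radius that contains $v$ also contains $x$ and $x'$. Choose a member $C$ that misses $x$, and a member $C'$ that misses $x'$. Then $C$ also misses $v$, and so $N[v]\cap C\cap C'=\emptyset$.
\end{proof}

Since $G$ has ${\cal O}(N^2)$ vertices and edges, extending the ${\cal O}(m\sqrt n)$ bound of~\cite{DDG21} to $3$-Helly graphs, by any method, would give a cubic algorithm for $4$-clique detection.

\section{Near-unanimity graphs}\label{sec:nu}

Our last section is algorithmic. We compute the eccentricities by counting the vertices in balls. In Sec.~\ref{sec:formula}, we show that suitable counts satisfy a linear recurrence, indexed by the cliques of the graph. The idea of deriving an inclusion--exclusion formula from a contractible complex is due to Naiman and Wynn~\cite{NaW92}. In Sec.~\ref{sec:algo}, we evaluate this recurrence for a small range of radii within each part of a low-diameter decomposition. This use of such a decomposition follows Chan et al.~\cite{CCG25}.

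\subsection{An inclusion--exclusion formula}\label{sec:formula}

For a vertex-subset $S$ of a graph, let $\chi(S)=\sum_\tau(-1)^{|\tau|+1}$, where the sum is over all cliques $\tau\subseteq S$. The next lemma is known: it follows from the dismantlability of near-unanimity graphs~\cite{LLZ05}. We include the standard topological argument for completeness.

\begin{lemma}\label{lem:contractible}
If $H$ is a connected near-unanimity graph, then $\chi(V(H))=1$.
\end{lemma}

\begin{proof}
Let $f$ be a near-unanimity function of arity $k+1$, and let $K$ be the geometric realization of the clique complex of $H$. A point $p\in K$ is a probability distribution on $V(H)$ whose support is a clique. Define $F(p_0,\ldots,p_k)$ as the distribution of $f(x_0,\ldots,x_k)$, where the $x_i$ are independent and $x_i$ has distribution $p_i$. Its support is a clique, by the first property of $f$. So $F:K^{k+1}\to K$ is a continuous map.

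Fix a vertex $c$ as a base point. We have $F=c$ whenever all but one of the arguments are equal to $c$. Since each homotopy group of $K^{k+1}$ is generated by those of the factors, $F$ is trivial on all homotopy groups. On the other hand, if $p$ has support $\tau$, then both $p$ and $F(p,\ldots,p)$ lie in the simplex spanned by the clique $f(\tau^{k+1})\supseteq\tau$. Hence, $p\mapsto F(p,\ldots,p)$ is homotopic to the identity, by a straight-line homotopy that fixes $c$. It follows that all the homotopy groups of $K$ are trivial. By Whitehead's theorem, $K$ is contractible, and so its Euler characteristic is one.
\end{proof}

Fix a near-unanimity function $f$. A set $S$ is \emph{absorbing} if $f(x_0,\ldots,x_k)\in S$ whenever all but at most one of the arguments are in $S$. Singletons are absorbing, and so are intersections of absorbing sets. Furthermore, if $S$ is absorbing, then so is $N[S]$. Indeed, replacing each argument $x_i\in N[S]$ by a vertex of $S\cap N[x_i]$ moves the value of $f$ by a distance of at most one, and into $S$. In particular, all balls are absorbing.

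\begin{lemma}\label{lem:absorbing}
If $S$ is an absorbing set of a connected near-unanimity graph, then $\chi(S)=[S\ne\emptyset]$.
\end{lemma}

\begin{proof}
We may assume $S\ne\emptyset$. Let $x,y\in S$. We transform $(x,\ldots,x)$ into $(y,\ldots,y)$ by moving the coordinates along an $xy$-path, one coordinate after the other. At any moment, at most one coordinate is outside $S$. So the values of $f$ stay in $S$, and successive values are equal or adjacent. Hence, $S$ induces a connected subgraph. The restriction of $f$ is a near-unanimity function of this subgraph, and we apply Lemma~\ref{lem:contractible}.
\end{proof}

For a clique $\sigma$, let $C_\sigma=\bigcap_{v\in\sigma}N[v]$. This is an absorbing set that contains $\sigma$. We say that two cliques $\sigma,\tau$ are \emph{linked} if $\sigma\cup\tau$ is a clique or, equivalently, if $\tau\subseteq C_\sigma$.

\begin{lemma}\label{lem:formula}
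Let $G$ be a near-unanimity graph. For every clique $\sigma$, vertex $b$ and integer $r\ge0$,
$$[d(b,C_\sigma)\le r+1]=\sum_{\tau\text{ linked to }\sigma}(-1)^{|\tau|+1}\,[d(b,C_\tau)\le r].$$
\end{lemma}

\begin{proof}
Let $H$ be the graph whose vertices are the ordered pairs $(x,y)$ with $d_G(x,y)\le1$. Two distinct pairs $(x,y),(x',y')$ are adjacent in $H$ if $\{x,y,x',y'\}$ is a clique of $G$. Each pair $(x,y)$ is equal or adjacent to $(x,x)$, and the pairs $(x,x)$ induce a copy of $G$. So $H$ is connected. By applying $f$ to each of the two coordinates, we obtain a near-unanimity function of $H$. Since $C_\sigma$ and $N_G^r[b]$ are absorbing in $G$, the set
$$S=\{(x,y)\in V(H)\mid x\in C_\sigma,\ y\in N_G^r[b]\}$$
is absorbing in $H$. By Lemma~\ref{lem:absorbing}, $\chi(S)=[S\neq\emptyset]=[d(b,C_\sigma)\le r+1]$.

We now compute $\chi(S)$ in a second way. The two projections of a clique of $H$ contained in $S$ are linked cliques $\tau\subseteq C_\sigma$ and $\tau'\subseteq N_G^r[b]$ of $G$. Conversely, for any such $\tau$ and $\tau'$, every nonempty subset of $\tau\times\tau'$ is a clique of $H$ contained in $S$. By inclusion--exclusion, the sum of $(-1)^{|Q|+1}$ over all $Q\subseteq\tau\times\tau'$ whose projections are exactly $\tau$ and $\tau'$ equals
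$$-\sum_{\alpha\subseteq\tau,\ \beta\subseteq\tau'}(-1)^{|\tau\setminus\alpha|+|\tau'\setminus\beta|}\,[\alpha=\emptyset\text{ or }\beta=\emptyset]=(-1)^{|\tau|+|\tau'|}.$$
Summing first over $\tau'$, we get
$$\chi(S)=\sum_{\tau\text{ linked to }\sigma}(-1)^{|\tau|+1}\,\chi\big(C_\tau\cap N_G^r[b]\big).$$
Each set $C_\tau\cap N_G^r[b]$ is absorbing in $G$. By Lemma~\ref{lem:absorbing}, the last factor equals $[d(b,C_\tau)\le r]$.
\end{proof}

\subsection{Computation of all the eccentricities}\label{sec:algo}

We need the following form of the region-growing lemma. It is obtained by repeatedly growing a ball in the remaining graph, until the edges that leave the ball are light compared to those inside it.

\begin{lemma}[\cite{Awe85,LeR99}]\label{lem:ldd}
Let $G$ have positive integer edge-weights of total weight $W$, and let $\rho\ge1$ be an integer. With ${\cal O}(n+m)$ operations, we can partition its vertex-set so that every part $X$ is contained in $N_G^\rho[s]$ for some $s\in X$, and the edges between different parts have total weight ${\cal O}(W\log(W+1)/\rho)$. The distances here are unweighted.
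\end{lemma}

\begin{theorem}\label{thm:nu}
If $G$ is a near-unanimity graph of degeneracy $\kappa$, then we can compute all its eccentricities in deterministic $2^{{\cal O}(\kappa)}n^{3/2}\log n$ time.
\end{theorem}

\begin{proof}
We may assume $n\ge2$. Let $\rho=\lceil\sqrt n\rceil$.

\smallskip\noindent
{\bf The algorithm.} We list all the ordered pairs of linked cliques. We give each edge a weight equal to the number of pairs $(\sigma,\tau)$ such that $\sigma\cup\tau$ contains both its ends. This weight is positive. Then, we apply Lemma~\ref{lem:ldd}, and we process each part $X\subseteq N^\rho[s]$ as follows.
\begin{enumerate}
\item By a breadth-first search from $s$, we compute $e(s)$ and $U=\{b\mid d(s,b)\ge e(s)-2\rho\}$. Let $r_0=\max\{0,e(s)-3\rho-2\}$ and $r_1=e(s)+\rho$. For a clique $\sigma$, we define
$$Z_\sigma(r)=|\{b\in U\mid d(b,C_\sigma)\le r\}|.$$
\item For every clique $\tau\not\subseteq X$ that is linked to some clique $\sigma\subseteq X$, we compute $Z_\tau(r)$ for all $r_0\le r\le r_1$, by one breadth-first search from the set $C_\tau$.
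\item For every clique $\sigma\subseteq X$, we set $Z_\sigma(r_0)$ to $|U\cap C_\sigma|$ if $r_0=0$, and to $0$ otherwise.
\item For $r=r_0,\ldots,r_1-1$ and every clique $\sigma\subseteq X$, we compute
$$Z_\sigma(r+1)=\sum_{\tau\text{ linked to }\sigma}(-1)^{|\tau|+1}Z_\tau(r).$$
\item For every $v\in X$, we output $1+\min\{r\ge r_0\mid Z_{\{v\}}(r)=|U|\}$.
\end{enumerate}

\noindent
{\bf Correctness.} Step 3 is clearly correct if $r_0=0$. Otherwise, observe that $C_\sigma\subseteq N^{\rho+1}[s]$ for every clique $\sigma\subseteq X$. So every $b\in U$ satisfies $d(b,C_\sigma)\ge e(s)-3\rho-1>r_0$, as needed. Step 4 is Lemma~\ref{lem:formula}, summed over all $b\in U$. The values on its right-hand side are known, either from Step 2 or from the previous radius.

Let $v\in X$, and let $b$ be a vertex at distance $e(v)$ from $v$. Then $d(s,b)\ge e(v)-\rho\ge e(s)-2\rho$, and so $b\in U$. Since $C_{\{v\}}=N[v]$, we have $Z_{\{v\}}(r)=|U|$ if and only if $r\ge e(v)-1$. Moreover, $r_0\le e(v)-1\le r_1$, because $e(v)\ge1$ and $|e(v)-e(s)|\le\rho$. Hence, Step 5 outputs $e(v)$.

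\smallskip\noindent
{\bf Complexity.} We have $m\le\kappa n$. Compute an ordering in which every vertex has at most $\kappa$ later neighbours. If $\sigma$ and $\tau$ are linked, then both are subsets of the set formed by the first vertex of $\sigma\cup\tau$ and its later neighbours. So there are at most $4^{\kappa+1}n$ linked pairs, and they can be listed and indexed in $2^{{\cal O}(\kappa)}n\log n$ time. Since a clique has at most $\kappa+1$ vertices, the total weight is $W=2^{{\cal O}(\kappa)}n$. Therefore, the edges between different parts have total weight $W'=2^{{\cal O}(\kappa)}\sqrt n\log n$.

Since $G$ is connected, there are at most $W'+1$ parts. If $\sigma\subseteq X$ is linked to $\tau\not\subseteq X$, then the clique $\sigma\cup\tau$ contains an edge between two different parts. So there are at most $W'$ such pairs, over all the parts $X$. Hence, Steps 1 and 2 perform ${\cal O}(W'+1)$ searches in total, each in ${\cal O}(\kappa n)$ time. In Step 3, the vertices of $C_\sigma$ are read from the singletons linked to $\sigma$. Since $r_1-r_0={\cal O}(\rho)$, Steps 3--5 perform ${\cal O}(\rho)$ operations per linked pair, on integers of ${\cal O}(\kappa+\log n)$ bits. The total running time is $2^{{\cal O}(\kappa)}n^{3/2}\log n$.
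\end{proof}

Under the OV Conjecture, Theorem~\ref{thm:nu} cannot be improved to $\kappa^{{\cal O}(1)}n^{2-\epsilon}$ time. Indeed, the split graphs obtained from vectors of dimension $D$ in the usual reduction~\cite{BCH16} have degeneracy ${\cal O}(D)$. They are chordal, and so they are near-unanimity graphs~\cite{BFH08}.

\end{document}
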